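\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}
\begin{document}

\title{A Maximum Principle Shows That Polar Codes Achieve the
Rate-Distortion Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the compression of a binary symmetric source by polar codes under
successive cancellation encoding. Korada and Urbanke proved that at every rate
above $1-h_2(D)$ this scheme reaches distortion $D+O(2^{-N^\beta})$, where $N$
is the blocklength and $\beta<\frac12$ is arbitrary. We give a short proof of
their theorem from first principles. Earlier proofs establish polarization and
then upgrade it to fast polarization. We obtain the fast version directly, from
a first-moment estimate and a maximum principle. No martingale and no almost
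sure limit is needed.
\end{abstract}

\section{Introduction}
A binary symmetric source (BSS) emits independent fair bits. Suppose that we
must describe these bits so that, on average, at most a fraction $D$ of them is
reproduced incorrectly. Shannon \cite{Sha59} showed that the smallest possible
rate is $1-h_2(D)$, with $h_2$ the binary entropy function. Korada and Urbanke
\cite{KU10} attained this limit with Ar\i kan's polar codes \cite{Ari09} and a
successive cancellation (SC) encoder of complexity $\Theta(N\log N)$.

Their proof has three layers. The first bounds the excess distortion in terms
of the Bhattacharyya parameters of the frozen bits. The second is the
polarization theorem of \cite{Ari09}, which rests on martingale convergence.
The third shows that these parameters approach $1$ very quickly. It combines a
new inequality for the Bhattacharyya parameter with the bootstrapping argument
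of Ar\i kan and Telatar \cite{AT09}. Each layer has since been simplified.

For the first layer it is easier to work with the total variation distance of a
bit from uniform, which we call its \emph{bias}; see \cite{MT14,Wan21}. One
polarization step either squares the bias or at most doubles it
\cite[Proposition 5.1]{Als15}, \cite{ST19}. This replaces the Bhattacharyya
inequality of \cite{KU10}.

For the second layer, Alsan and Telatar \cite{AT16} gave a proof without
martingales. The speed that is needed here must still be derived separately.
In \cite{GX15} the authors also avoid martingale convergence. They go through
a rough and a fine stage of polarization and obtain, with more work, a
polynomial bound on the blocklength.

For the third layer, the simplest argument we know is due to Tal \cite{Tal17}.
It takes almost sure convergence to a $\{0,1\}$-valued limit as a hypothesis,
and combines it with the strong law of large numbers.

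We show that the second and third layers can be replaced by a single short
argument. More precisely, we let $\phi$ be the asymptotic fraction of bits
whose bias is as small as the theorem requires, and we compare $\phi$ with the
entropy $H$. One polarization step cannot decrease $H-\phi$ on average. By
considering the supremum of $H-\phi$ over all sources we find that
$H-\phi\le0$, which is the required bound on the rate.

\section{Introduction to Polar Codes}\label{sec:polar}
Throughout, $N=2^n$. We write $\bar u$ for $(u_0,\dots,u_{N-1})$, $u_0^{i-1}$
for its first $i$ entries, $\bar u_F$ for its entries in a set $F$, and
$\wt(\bar u)$ for its Hamming weight. The facts recalled in this section come
from \cite{Ari09,Ari10}. They are verified in the Appendix.

The polar transform is the invertible binary matrix $G_N=B_NG_2^{\otimes n}$,
where $G_2=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ and
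$B_N$ is the bit-reversal permutation. If $\bar u$ has halves
$\bar u',\bar u''$ and $\bar x=\bar uG_N$, then
\begin{equation}\label{eq:rec}
(x_{2k}\oplus x_{2k+1})_k=\bar u'G_{N/2},\quad
(x_{2k+1})_k=\bar u''G_{N/2}.
\end{equation}

By a \emph{pair} $W=(X;S)$ we mean the joint law of a bit $X$ and a
finite-valued side information $S$. Renaming the values of $S$ gives the same
pair. With $(X',S')$ an independent copy of $(X,S)$, define
\begin{align*}
W^-&=(X\oplus X';\,S,S'),\\
W^+&=(X';\,X\oplus X',S,S').
\end{align*}
For $0\le i<N$ let $W^{(i)}=(\cdots(W^{b_1})^{b_2}\cdots)^{b_n}$. Here
$b_1\cdots b_n$ is the binary expansion of $i$, most significant digit first,
with $0$ read as $-$ and $1$ as $+$. If $(X_k,S_k)$, $0\le k<N$, are
independent copies of $W$ and $\bar V=\bar XG_N^{-1}$, then
\begin{equation}\label{eq:synth}
(V_i;\,V_0^{i-1},\bar S)=W^{(i)}.
\end{equation}

\subsection{SC Encoding and Randomized Rounding}
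Fix a design distortion $0<D<\frac12$. Let $\bar Y$ be uniform on $\{0,1\}^N$,
let $\bar E$ be an independent vector of i.i.d.\ Ber$(D)$ bits, and put
$\bar U=(\bar Y\oplus\bar E)G_N^{-1}$. Equivalently, $\bar U$ is uniform and
$\bar Y$ is the output of a binary symmetric channel with crossover probability
$D$ and input $\bar UG_N$. Denote this joint law by $P$. Every value of
$(\bar U,\bar Y)$ has positive probability.

A polar code is given by a \emph{frozen set} $F\subseteq\{0,\dots,N-1\}$ and
frozen values $\tilde u_F$. Its rate is $R_N=1-|F|/N$. On seeing the source
word $\bar y$, the encoder goes through $i=0,\dots,N-1$:
\begin{itemize}
\item[(i)] for $i\in F$ it puts $u_i=\tilde u_i$;
\item[(ii)] for $i\notin F$ it draws $u_i$ from
$P(u_i\,|\,u_0^{i-1},\bar y)$.
\end{itemize}
Rule (ii) is called \emph{randomized rounding}. The encoder sends
$\bar u_{F^c}$ and the decoder outputs $\bar uG_N$. Both take
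$\Theta(N\log N)$ operations. The distortion $D_N$ is the mean of
$\frac1N\wt(\bar y\oplus\bar uG_N)$ over the source and the random draws.

\section{Main Result}
\subsection{Statement}
\begin{theorem}[Korada and Urbanke {\cite[Theorem 1]{KU10}}]\label{thm:main}
Consider a BSS and a design distortion $0<D<\frac12$. Let $R>1-h_2(D)$ and
$0<\beta<\frac12$. For every sufficiently large $N=2^n$ there is a frozen set
with $R_N<R$ such that, for every choice of the frozen values, SC encoding with
randomized rounding gives
\[
D_N\le D+2^{-N^\beta}.
\]
Encoding and decoding have complexity $\Theta(N\log N)$.
\end{theorem}

\subsection{Discussion}
Since $R$ exceeds $1-h_2(D)$ strictly, one could absorb the error term by
tuning the encoder to a distortion slightly below $D$. We do not use this
freedom. Our encoder is that of \cite{KU10}, tuned to $D$ itself, and
Section~\ref{sec:Z} shows that the proof also covers the frozen sets chosen
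there.

The shortest earlier route that we can assemble starts from the bias recursion
and the distortion bound, as ours does (Lemmas~\ref{lem:step}
and~\ref{lem:dist}). It then proves that the bias converges almost surely,
shows that the limit is $0$ or $1$, finds the law of the limit from the entropy
martingale, and applies the theorem of \cite{Tal17}. Lemmas~\ref{lem:small}
and~\ref{lem:max} replace these four steps. Their only probabilistic tools are
the inequalities of Markov and Chebyshev, applied to $n$ coin tosses.

Several ingredients are borrowed. Lemma~\ref{lem:step} is known, and we follow
\cite{ST19}. Lemma~\ref{lem:dist} merges the total variation bound and the
gauge transformation of \cite{KU10} into a standard coupling.
Lemma~\ref{lem:small}, including the normalization in its proof, is a weak form
of a lemma of Hassani and Urbanke \cite{HU10}. They decompose the sign sequence
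into runs and bound an exponential moment, whereas a first moment is enough for
us. Repeated squaring is used inside a martingale proof of polarization in
\cite{STA09}. Following a near-maximizer in a fixed direction is the classical
way to show that bounded harmonic functions on $\mathbb Z^d$ are constant
\cite[Chapter 1]{DY69}. What we believe to be new is the use of this principle
on $H-\phi$ in Lemma~\ref{lem:max}, which makes a separate polarization theorem
unnecessary.

\section{The Proof}
\subsection{Entropy and Bias}
For a pair $W=(X;S)$ with law $p(x,s)$, let $m(s)=p(0,s)+p(1,s)$ and
$\Delta(s)=p(0,s)-p(1,s)$. The \emph{entropy} and the \emph{bias} of $W$ are
\[
H(W)=H(X\,|\,S),\qquad T(W)=\sum_s|\Delta(s)|.
\]
Both lie in $[0,1]$.

\begin{lemma}[One Step]\label{lem:step}
Every pair $W$ satisfies
\begin{gather}
H(W^-)+H(W^+)=2H(W),\label{eq:H}\\
T(W^-)=T(W)^2,\qquad T(W^+)\le2T(W),\label{eq:T}\\
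H(W)\le h_2\bigl(\tfrac12(1-T(W))\bigr).\label{eq:HT}
\end{gather}
\end{lemma}
\begin{IEEEproof}
By the chain rule, both sides of \eqref{eq:H} equal $H(X,X'\,|\,S,S')$.

The function $\Delta$ of $W^-$ is
\[
\sum_{x,x'}(-1)^{x+x'}p(x,s)p(x',s')=\Delta(s)\Delta(s').
\]
Since $2p(x,s)=m(s)+(-1)^x\Delta(s)$, that of $W^+$ at the point $(u,s,s')$ is
\begin{multline*}
p(u,s)p(0,s')-p(u\oplus1,s)p(1,s')\\
=\tfrac12\bigl(m(s)\Delta(s')+(-1)^u\Delta(s)m(s')\bigr).
\end{multline*}
Summing absolute values gives \eqref{eq:T}.

Given $S=s$, the less likely value of $X$ has probability
$\frac12(1-|\Delta(s)|/m(s))$. The mean of this quantity is $\frac12(1-T(W))$,
so \eqref{eq:HT} follows from the concavity of $h_2$.
\end{IEEEproof}

\subsection{Computation of the Distortion}
Let $W_D$ be a Ber$(D)$ bit with constant side information, so that
$H(W_D)=h_2(D)$. Write $T^{(i)}=T(W_D^{(i)})$.

\begin{lemma}[Cost of Freezing]\label{lem:dist}
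For every $F$ and $\tilde u_F$,
\[
D_N\le D+\frac12\sum_{i\in F}T^{(i)}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\bar V=\bar EG_N^{-1}$, and let $p_i(v_i\,|\,v_0^{i-1})$ be its successive
conditional laws. By \eqref{eq:synth},
\begin{equation}\label{eq:Ti}
T^{(i)}=\E\,\bigl|2p_i(0\,|\,V_0^{i-1})-1\bigr|.
\end{equation}
Put $\bar z=\bar yG_N^{-1}$. Under $P$ we have
$\bar U=\bar V\oplus\bar YG_N^{-1}$ with $\bar V$ independent of $\bar Y$.
Hence
\begin{equation}\label{eq:gauge}
P(u_i\,|\,u_0^{i-1},\bar y)=p_i(v_i\,|\,v_0^{i-1}),
\quad \bar v=\bar u\oplus\bar z.
\end{equation}

Let $\hat V$ be the random vector $\bar u\oplus\bar z$ produced by the encoder.
The reconstruction error is $\hat VG_N$. Given $\bar z$, the event
$\hat V=\bar v$ has probability $\prod_{i\notin F}p_i(v_i\,|\,v_0^{i-1})$ if
$\bar z_F=\bar v_F\oplus\tilde u_F$, and $0$ otherwise. As $\bar z$ is uniform,
\[
\Pr(\hat V=\bar v)=2^{-|F|}\prod_{i\notin F}p_i(v_i\,|\,v_0^{i-1}).
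\]
So $\hat V$ can be generated bit by bit like $\bar V$, except that a fair coin
is used at the positions in $F$.

Generate both vectors from the same independent uniform variables
$\xi_i\in[0,1]$, making bit $i$ zero when $\xi_i$ is below its conditional
probability of being zero. If the vectors first differ at $i$, then $i\in F$
and $\xi_i$ lies between $\frac12$ and $p_i(0\,|\,V_0^{i-1})$. By \eqref{eq:Ti}
the latter event has probability $\frac12T^{(i)}$. Therefore
$\Pr(\hat V\ne\bar V)\le\frac12\sum_{i\in F}T^{(i)}$. Finally,
$\bar VG_N=\bar E$ has mean weight $ND$, and so
$D_N\le D+\Pr(\hat V\ne\bar V)$.
\end{IEEEproof}

\subsection{Computation of the Rate}
It remains to count the bits that are cheap to freeze. For a pair $W$ let
\begin{align*}
q_n(W,\beta)&=\frac1N\bigl|\{i:T(W^{(i)})\le2^{-N^\beta}\}\bigr|,\\
\phi(W)&=\inf_{0<\beta<1/2}\ \liminf_{n\to\infty}\ q_n(W,\beta).
\end{align*}
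Our goal is $\phi(W)\ge H(W)$. We first treat pairs whose bias is already
small.

\begin{lemma}[Small Bias Stays Small]\label{lem:small}
If $L>0$ and $T(W)\le2^{-L-1}$, then $\phi(W)\ge1-3/L$.
\end{lemma}
\begin{IEEEproof}
Choose $i$ uniformly, so that its signs $b_1,\dots,b_n$ are fair coin tosses.
Let $T_j$ be the bias after the first $j$ steps, let $M_j$ be the number of
minus signs among them, and put $d_j=2^{M_j}$. By \eqref{eq:T}, a minus at step
$j$ leaves the quantity $T_j^{1/d_j}$ unchanged, and a plus multiplies it by at
most $2^{1/d_j}$. Thus
\[
T_n^{1/d_n}\le2^{\Sigma}\,T(W),\qquad \Sigma=\sum_{j=1}^n\frac1{d_j}.
\]
Since $\E[1/d_j]=(3/4)^j$, we have $\E[\Sigma]<3$. By Markov's inequality,
$\Sigma\le L$ with probability at least $1-3/L$, and in that case
$T_n\le2^{-d_n}$. For $\beta<\frac12$, Chebyshev's inequality shows that
$M_n\ge\beta n$, i.e., $d_n\ge N^\beta$, with probability tending to $1$.
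\end{IEEEproof}

A pair whose entropy is not small reaches small bias after a bounded number of
minus steps. This one path may have tiny probability, but it suffices to
control the worst case of $H-\phi$.

\begin{lemma}[Maximum Principle]\label{lem:max}
Every pair $W$ satisfies $\phi(W)\ge H(W)$.
\end{lemma}
\begin{IEEEproof}
Let $g=H-\phi$, and let $g^*\in[-1,1]$ be the supremum of $g$ over all pairs.
If $\beta<\gamma<\frac12$ and $n$ is so large that $\beta(n+1)\le\gamma n$,
then splitting according to the first sign gives
\[
2q_{n+1}(W,\beta)\ge q_n(W^-,\gamma)+q_n(W^+,\gamma).
\]
Hence $2\phi(W)\ge\phi(W^-)+\phi(W^+)$. With \eqref{eq:H} this yields
$2g(W)\le g(W^-)+g(W^+)\le g(W^-)+g^*$. Writing $W^{[k]}$ for the result of $k$
minus steps and iterating, we get
\begin{equation}\label{eq:sub}
g(W)\le2^{-k}g(W^{[k]})+(1-2^{-k})g^*.
\end{equation}

Fix $\epsilon\in(0,1)$. By \eqref{eq:HT} there is a $t<1$ such that
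$H(W)>\epsilon$ implies $T(W)\le t$. Choose $k$ with
$t^{2^k}\le2^{-3/\epsilon-1}$. Note that $k$ does not depend on $W$.

If $H(W)\le\epsilon$, then $g(W)\le\epsilon$. Otherwise
$T(W^{[k]})\le t^{2^k}$ by \eqref{eq:T}, so Lemma~\ref{lem:small} with
$L=3/\epsilon$ gives $g(W^{[k]})\le1-\phi(W^{[k]})\le\epsilon$. Insert this in
\eqref{eq:sub} and take the supremum over $W$ in both cases:
\[
g^*\le\max\bigl\{\epsilon,\ 2^{-k}\epsilon+(1-2^{-k})g^*\bigr\}.
\]
Either alternative forces $g^*\le\epsilon$. As $\epsilon$ was arbitrary,
$g^*\le0$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $\beta<\gamma<\frac12$ and freeze
\begin{equation}\label{eq:F}
F=\{i:T^{(i)}\le2^{-N^\gamma}\}.
\end{equation}
By Lemma~\ref{lem:max},
\[
\liminf_{n\to\infty}\frac{|F|}N\ge\phi(W_D)\ge h_2(D),
\]
so $R_N<R$ for large $N$. By Lemma~\ref{lem:dist}, for all frozen values and
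large $N$,
\[
D_N\le D+\tfrac N2\,2^{-N^\gamma}\le D+2^{-N^\beta}.
\]
The operation count is carried out in the Appendix.
\end{IEEEproof}

\section{Freezing by Bhattacharyya Parameters}\label{sec:Z}
The proof is now complete, but it is worth checking that it applies to the very
codes of \cite{KU10}. Their frozen set is
\[
F'=\{i:Z^{(i)}\ge1-2\delta_N^2\},\qquad \delta_N=\tfrac1{2N}2^{-N^\beta}.
\]
The Bhattacharyya parameter can be written as
$Z^{(i)}=\E_P\sqrt{1-\theta^2}$, where
$\theta=|2P(0\,|\,U_0^{i-1},\bar Y)-1|$. By \eqref{eq:Ti} and \eqref{eq:gauge}
we have $T^{(i)}=\E_P[\theta]$. Since
$1-\theta\le\sqrt{1-\theta^2}\le1-\theta^2/2$,
\[
\tfrac12\bigl(T^{(i)}\bigr)^2\le1-Z^{(i)}\le T^{(i)}.
\]
The right inequality shows that $F'$ contains the set \eqref{eq:F} for large
$N$, so its rate is below $R$. The left one shows that $T^{(i)}\le2\delta_N$ on
$F'$, so Lemma~\ref{lem:dist} gives $D_N\le D+2^{-N^\beta}$.

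\section{Discussion and Future Work}
Lemmas~\ref{lem:small} and~\ref{lem:max} use only \eqref{eq:H}, \eqref{eq:T},
and the fact that $T$ stays away from $1$ when $H$ stays away from $0$. The
symmetric capacity $I$ and the Bhattacharyya parameter $Z$ of a binary-input
channel have the same properties, with the two signs exchanged. Indeed, it is
shown in \cite{Ari09} that $I(W^-)+I(W^+)=2I(W)$, $Z(W^+)=Z(W)^2$,
$Z(W^-)\le2Z(W)$ and $I(W)^2+Z(W)^2\le1$. The same two lemmas therefore show
that asymptotically at least a fraction $I(W)$ of the synthetic channels have
$Z\le2^{-N^\beta}$. This is the achievability part of the theorem of
\cite{AT09}, and it implies that polar codes achieve the symmetric capacity.

Like Theorem~\ref{thm:main} itself, our argument does not say how large $N$
must be in terms of the gap $R-(1-h_2(D))$. It would be interesting to know
whether a weighted version of Lemma~\ref{lem:max} can recover polynomial bounds
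of the kind proved in \cite{GX15}.

\appendix
We verify the three standard facts of Section~\ref{sec:polar}.

\emph{Identity \eqref{eq:rec}:} The permutation $B_N$ reverses the order of the
$n$ tensor factors, so it commutes with $G_2^{\otimes n}$. The halves of
$\bar uG_2^{\otimes n}$ are $(\bar u'\oplus\bar u'')G_2^{\otimes(n-1)}$ and
$\bar u''G_2^{\otimes(n-1)}$. Applying $B_N$ bit-reverses each half and places
them at the even and the odd positions, respectively. Hence
$(x_{2k})_k=(\bar u'\oplus\bar u'')G_{N/2}$ and
$(x_{2k+1})_k=\bar u''G_{N/2}$.

\emph{Identity \eqref{eq:synth}:} We use induction on $n$, the case $n=0$ being
trivial. By \eqref{eq:rec}, the first half $\bar V'$ of $\bar V$ arises through
$G_{N/2}^{-1}$ from the independent copies
\[
(X_{2k}\oplus X_{2k+1};\,S_{2k},S_{2k+1})
\]
of $W^-$. The second half arises in the same way from the independent copies
\[
(X_{2k+1};\,X_{2k}\oplus X_{2k+1},S_{2k},S_{2k+1})
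\]
of $W^+$, whose joint side information is a renaming of $(\bar V',\bar S)$.
Apply the induction hypothesis to each half.

\emph{Complexity:} The same induction describes the encoder. It takes the $N$
posteriors of the bits $X_k$ given their side information (initially
$X_k=Y_k\oplus E_k$ given $y_k$), decides on $\bar u$, and returns
$\bar uG_N$. It first computes the $N/2$ posteriors for the copies of $W^-$ and
calls itself. That call returns the bits $x_{2k}\oplus x_{2k+1}$. From these it
computes the $N/2$ posteriors for the copies of $W^+$, calls itself again, and
assembles $\bar uG_N$ by \eqref{eq:rec}. The $i$th call of length one receives
$P(\cdot\,|\,u_0^{i-1},\bar y)$ and applies rule (i) or (ii). By Bayes' rule,
each new posterior takes a constant number of arithmetic operations. The cost
thus obeys $C(N)=2C(N/2)+\Theta(N)$, giving $C(N)=\Theta(N\log N)$. The decoder
evaluates $\bar uG_N$ by \eqref{eq:rec} and obeys the same recurrence.

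\begin{thebibliography}{99}
\bibitem{Sha59} C.~E. Shannon, ``Coding theorems for a discrete source with a
fidelity criterion,'' \emph{IRE Nat. Conv. Rec.}, pt.~4, pp.~142--163, 1959.

\bibitem{KU10} S.~B. Korada and R.~Urbanke, ``Polar codes are optimal for lossy
source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010.
Numbering follows arXiv:0903.0307.

\bibitem{Ari09} E.~Ar\i kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.

\bibitem{AT09} E.~Ar\i kan and E.~Telatar, ``On the rate of channel
polarization,'' in \emph{Proc. IEEE ISIT}, 2009, pp.~1493--1495.
arXiv:0807.3806.

\bibitem{MT14} R.~Mori and T.~Tanaka, ``Source and channel polarization over
finite fields and Reed--Solomon matrices,'' \emph{IEEE Trans. Inf. Theory},
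vol.~60, no.~5, 2014. arXiv:1211.5264.

\bibitem{Wan21} H.-P. Wang, ``Complexity and second moment of the mathematical
theory of communication,'' arXiv:2107.06420, 2021.

\bibitem{Als15} M.~Alsan, ``Re-proving channel polarization theorems: An
extremality and robustness analysis,'' Ph.D. dissertation, EPFL, 2015.

\bibitem{ST19} B.~Shuval and I.~Tal, ``Fast polarization for processes with
memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
arXiv:1710.02849.

\bibitem{AT16} M.~Alsan and E.~Telatar, ``A simple proof of polarization and
polarization for non-stationary memoryless channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~62, no.~9, 2016.

\bibitem{GX15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization
and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61,
no.~1, 2015. arXiv:1304.4321.

\bibitem{Tal17} I.~Tal, ``A simple proof of fast polarization,'' \emph{IEEE
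Trans. Inf. Theory}, vol.~63, no.~12, 2017. arXiv:1704.07179.

\bibitem{Ari10} E.~Ar\i kan, ``Source polarization,'' in \emph{Proc. IEEE
ISIT}, 2010.

\bibitem{HU10} S.~H. Hassani and R.~Urbanke, ``On the scaling of polar codes:
I. The behavior of polarized channels,'' in \emph{Proc. IEEE ISIT}, 2010.
arXiv:1001.2766.

\bibitem{STA09} E.~\c{S}a\c{s}o\u{g}lu, E.~Telatar, and E.~Ar\i kan,
``Polarization for arbitrary discrete memoryless channels,'' in \emph{Proc.
IEEE ITW}, 2009. arXiv:0908.0302.

\bibitem{DY69} E.~B. Dynkin and A.~A. Yushkevich, \emph{Markov Processes:
Theorems and Problems}. New York: Plenum, 1969.
\end{thebibliography}
\end{document}
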